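# Mass hierarchy at the long-baseline options of KM3NeT for any number of light sterile neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the 2595 km baseline from Protvino to KM3NeT allows a test of the neutrino mass hierarchy that needs no model of the sterile sector. We derive a closed-form upper bound on the $\nu_\mu\to\nu_e$ probability in the inverted hierarchy. It holds for any number of sterile neutrinos, any masses, any CP phases and any density profile, and it does not assume small mixing with $\nu_\mu$ or $\nu_\tau$. The sterile sector enters through only two sums, both of which vanish if the extra states contain no $\nu_e$. For a class of models containing the usual benchmark $\theta_{14}=\theta_{24}=5^\circ$, the bound is $P_{\mu e}<0.045$ at 3.4 GeV. The three-flavour normal hierarchy with $\sin^2\theta_{23}=0.573$ gives $P_{\mu e}>0.079$ for every $\delta_{\rm CP}$, and $P_{\mu e}>0.123$ for $\delta_{\rm CP}=194^\circ$. The same bound applies to antineutrinos in the normal hierarchy. An explicit 3+1 model saturates the underlying inequality at leading order in $\theta_{13}$. We also obtain a lower bound on the hierarchy $\chi^2$ that is uniform over each class of models. All results are analytic.

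## I. Introduction

Oscillation data have fixed most parameters of three-flavour mixing, but the sign of the atmospheric mass splitting remains open. Its measurement rests on an assumption about how many neutrinos there are. The LSND, MiniBooNE and gallium anomalies suggested additional sterile states [1]. Recent null results disfavour the simplest explanation of these anomalies [2], but they are interpreted in the 3+1 model. One would like a hierarchy measurement that stays valid if there are several sterile states, if some of them are very light, or if they mix strongly with $\nu_\tau$.

A beam from Protvino to KM3NeT is well suited to this question [3]. Three options have been discussed: P2O (90 kW, ORCA detector), Upgraded P2O (450 kW, ORCA) and P2SO (450 kW, Super-ORCA). Their common baseline is close to the bimagic value of 2540 km. There, at about 3.3 GeV, three-flavour $\nu_e$ appearance is large for the normal hierarchy (NH) and nearly vanishes for the inverted hierarchy (IH) [4].

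Singha, Ghosh, Majhi and Mohanta [5] simulated these options with one sterile neutrino, computing the hierarchy sensitivity at $\Delta m^2_{41}=1$ and $10\ {\rm eV}^2$. They found that the sterile state lowers the sensitivity, that a near detector recovers part of the loss, and that P2SO outperforms DUNE. Similar scans exist for DUNE [6] and for non-unitary mixing at P2O and P2SO [7, 8]. In particular, Ref. [8] observed that the hierarchy sensitivity hardly changes with the $\nu_\tau$ non-unitarity parameter. The bimagic baseline has been studied with non-standard interactions [9], and new-physics effects on the JUNO determination are discussed in Ref. [10]. Analytic probabilities in matter are known as expansions in small mixing, both for one sterile state [11] and for several heavy ones [12]. These works either scan a chosen model or expand in the sterile mixing. To our knowledge, none bounds the appearance rate of the wrong hierarchy uniformly over sterile sectors.

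In this paper we derive such a bound. It rests on two properties of the potential that distinguishes sterile from active neutrinos: it does not act on $\nu_e$, and in the Earth it is only about half of the charged-current potential. The bound extends the hierarchy conclusion of Ref. [5] from one sterile state at two masses to any number of states at all masses. It also identifies what a near detector has to measure for this purpose.

Section II sets up the 3+N formalism and Sec. III lists the experimental inputs. In Sec. IV we prove the bound, examine its sharpness and compare it with the true hierarchy. Section V gives the sterile mixing that the wrong hierarchy would need. Section VI treats the hierarchy sensitivity and the comparison with DUNE, and Sec. VII concludes.

## II. Formalism

Consider $3+N$ relativistic neutrinos with a unitary mixing matrix $U$ and mass eigenstates $\nu_k$. We write $e$ and $\mu$ for the flavour vectors of $\nu_e$ and $\nu_\mu$, and set $e_k=\langle\nu_k|e\rangle=U_{ek}^*$. Let $P_e$ project on $e$, and let $P_s$ project on the sterile flavours. Up to a multiple of the identity, the Hamiltonian at baseline $L$ and energy $E$ is given by

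$$
\frac{HL}{2}=D+vP_e+wP_s,\qquad v=\frac{G_FN_eL}{\sqrt2},\qquad w=\frac{G_FN_nL}{2\sqrt2}. \tag{1}
$$

The densities $N_e$ and $N_n$ may depend on position. The matrix $D$ is diagonal in the mass basis, with entries

$$
\Delta_k=\frac{(m_k^2-m_0^2)L}{4E},\qquad m_0^2=\frac{|U_{e1}|^2m_1^2+|U_{e2}|^2m_2^2}{|U_{e1}|^2+|U_{e2}|^2}. \tag{2}
$$

With this choice, $m_3^2-m_0^2$ is the reactor splitting $\Delta m^2_{ee}$ [13]. We put $\Delta=|\Delta_3|$, so that $\Delta_3=+\Delta$ for NH and $\Delta_3=-\Delta$ for IH. The states with $k\ge4$ may lie above, below or between the first three.

Define $\tan\theta_{12}=|U_{e2}/U_{e1}|$, $\Delta_{21}=\Delta_2-\Delta_1$ and $y=|\Delta_{21}|\sin2\theta_{12}$. Equation (2) implies

$$
\sum_{k=1,2}|e_k|^2\Delta_k=0,\qquad \sigma^2\equiv\sum_{k=1,2}|e_k|^2\Delta_k^2\le\frac{y^2}{4}. \tag{3}
$$

The sterile sector will enter only through

$$
\epsilon^2=\sum_{k\ge4}g_k^2\,|U_{ek}|^2,\qquad
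\zeta=\sum_{k\ge4}g_k\,|U_{ek}U_{\mu k}|,\qquad
g_k=\begin{cases}1,&|\Delta_k|\ge60,\\ 5/3,&|\Delta_k|<60.\end{cases} \tag{4}
$$

The larger weight allows for resonant enhancement of very light states. At the energies used below, every splitting of $0.1\ {\rm eV}^2$ or more has $g_k=1$. For one such state, $\epsilon^2=\sin^2\theta_{14}$ and $4\zeta^2=\sin^22\theta_{\mu e}$. These are the quantities measured by short-baseline $\nu_e$ disappearance and $\nu_e$ appearance. Some limit on $\epsilon$ is unavoidable, since otherwise one could reverse the hierarchy by relabelling $\nu_3$ and $\nu_4$.

For antineutrinos, $U\to U^*$ and $(v,w)\to(-v,-w)$. Complex conjugation of the evolution equation then gives

$$
\bar P_{\mu e}(\{\Delta_k\})=P_{\mu e}(\{-\Delta_k\}). \tag{5}
$$

Throughout, ${\rm sinc}\,x=\sin x/x$.

## III. Experimental setup and analysis details

For $L=2595$ km and electron fraction $Y_e=0.495$, a density $\rho$ in ${\rm g/cm^3}$ gives $v=0.2484\rho$ and $v-w=0.1217\rho$. Let $t\in[0,1]$ be the distance from the detector in units of $L$. For a constant $a$ of our choice, define

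$$
\beta(t)=\max\{|v-a|,\ |v-w-a|\},\qquad b^2=\int_0^1\beta^2\,dt. \tag{6}
$$

We take $a=0.62$. Then $b\le0.24$ for both of the following families of profiles.

- The density lies in $[3.13,3.46]$ everywhere. Here $\beta\le0.24$ at each point.
- The density lies in $[3.3,3.4]$ on at least 85% of the path and in $[2.6,3.4]$ on the rest, as for a mantle chord with crust at its ends. Here $b^2\le0.85(0.225)^2+0.15(0.304)^2<0.24^2$.

Table I lists the remaining inputs. The true values are those of Ref. [5] and give $\Delta=8.194\ {\rm GeV}/E$.

| Parameter | True (NH) | Test (IH) |
|---|---|---|
| $\lvert U_{e3}\rvert^2$ | 0.0222 | $\le0.025$ |
| $\sin^2\theta_{12}$, $\Delta m^2_{21}$ | 0.304, $7.42\times10^{-5}\ {\rm eV}^2$ ($y=0.0274\Delta$) | $y\le0.03\Delta$ |
| $\sin^2\theta_{23}$ | 0.573 | free |
| $\delta_{\rm CP}$ | $194^\circ$, or arbitrary | free |
| Matter | $\rho=3.3$ ($v=0.82$, $w=0.42$) | any profile with $b\le0.24$ |
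| Sterile sector | none, or the benchmark of Sec. IV C | any, subject to Eq. (7) |

*Table I. Inputs for the true and test hypotheses.*

We consider three classes of test models:

$$
\text{I: }\epsilon=\zeta=0;\qquad
\text{II: }\epsilon^2\le0.008,\ \zeta\le0.008;\qquad
\text{III: }\epsilon^2\le0.02,\ \zeta\le0.015. \tag{7}
$$

In each class, the number of states, their masses and their phases are free, and no other restriction is placed on their mixing with $\nu_\mu$ or $\nu_\tau$. Class II contains the benchmark $\sin^2\theta_{14}=\sin^2\theta_{24}=0.0076$ of Ref. [5], for every $\theta_{34}$ and every $\Delta m^2_{41}\ge0.1\ {\rm eV}^2$.

As in Ref. [5], sensitivity is measured by the Poisson statistic

$$
\chi^2_{\rm stat}=2\sum_i\left[N_i^{\rm test}-N_i^{\rm true}-N_i^{\rm true}\ln\frac{N_i^{\rm test}}{N_i^{\rm true}}\right], \tag{8}
$$

with pull terms added for the systematic errors.

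## IV. Discussion at the probability level

### A. A ceiling for the wrong hierarchy

**Theorem.** *Let $0\le a\le0.65$, and define*

$$
X=\Delta+a,\qquad q^2=|U_{e3}|^2+\epsilon^2+\frac{y^2}{16},
$$

$$
J^2=y^2+4|U_{e3}|^2\Delta^2\,{\rm sinc}^2X,\qquad
Z_0^2=\frac{y^2}{12}+2|U_{e3}|^2\,\frac{\Delta^2}{X^2}\,(1-{\rm sinc}\,X).
$$

*For every $N$, every choice of sterile masses and mixings, and every density profile, neutrinos in IH satisfy*

$$
\boxed{\ \sqrt{P_{\mu e}}\le C\equiv J+2.03\,\zeta+2\sqrt{b^2+a^2q^2}\;\sqrt{Z_0^2+2.07\,\epsilon^2}\ } \tag{9}
$$

*Antineutrinos in NH satisfy the same inequality.*

The proof compares the exact solution with a trial state, using the standard Duhamel estimate. Each component of the trial state has the form of the familiar first-order amplitude in constant matter [14], evaluated at the reduced potential $a$.

**Proof.** The antineutrino statement follows from Eq. (5), so we treat neutrinos.

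*Step 1: the evolution equation.* Put

$$
G(t)=v\,(1-P_e)-wP_s .
$$

Then $HL/2=D-G+v$, and the last term contributes only an overall phase. Since $P_se=0$, we have $Ge=0$. On the space orthogonal to $e$, the eigenvalues of $G$ are $v$ and $v-w$, so $G-a$ has norm at most $\beta$ there. This holds however the flavour states are oriented relative to the mass states.

Propagate $e$ backwards from the detector:

$$
\phi'=2i(D-G)\phi,\qquad\phi(0)=e. \tag{10}
$$

Then $P_{\mu e}=|\langle\phi(1)|\mu\rangle|^2$.

*Step 2: the trial state.* Define

$$
f_k(t)=2i\Delta_k\int_0^te^{2i(\Delta_k-a)\tau}\,d\tau,
\qquad\text{so that}\qquad
f_k'=2i(\Delta_k-a)f_k+2i\Delta_k . \tag{11}
$$

Let $z(t)$ have the following components in the mass basis:

$$
z_k(t)=\begin{cases}e_kf_k(t-1),&k\le3\text{ and }t>\tfrac12,\\ e_kf_k(t),&\text{otherwise.}\end{cases}
$$

Thus $z(0)=0$, and $z_k(1)=0$ for $k\le3$. Away from $t=\frac12$ we have $z'=2i(D-a)z+2iDe$.

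At $t=\frac12$, each component with $k\le3$ jumps by an amount of modulus $2|e_k\Delta_k\,{\rm sinc}(\Delta_k-a)|$. By Eq. (3) and $\Delta_3=-\Delta$, the jump has norm at most $J$.

The difference $\xi=\phi-e-z$ vanishes at $t=0$. Using $Ge=0$, we find that away from the jump

$$
\xi'=2i(D-G)\xi-2i(G-a)z .
$$

The first term preserves the norm, because $D-G$ is Hermitian. Therefore

$$
\|\xi(1)\|\le J+2\int_0^1\|(G-a)z\|\,dt. \tag{12}
$$

Since $\langle e|\mu\rangle=0$, we also have

$$
\sqrt{P_{\mu e}}\le\|\xi(1)\|+\sum_{k\ge4}|U_{ek}U_{\mu k}|\,|f_k(1)|. \tag{13}
$$

*Step 3: the sterile components.* We claim that

$$
|f_k(1)|\le2.03\,g_k,\qquad\int_0^1|f_k|^2dt\le2.07\,g_k^2. \tag{14}
$$

Put $d=\Delta_k-a$. Then $|f_k|=2|\Delta_k\sin(td)/d|$ and $\int_0^1\sin^2(td)\,dt=\frac12(1-{\rm sinc}\,2d)$.

If $|\Delta_k|\ge60$, then $|d|\ge59.35$ and $|\Delta_k/d|\le1.011$. This gives $|f_k|\le2.022$ and

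$$
\int_0^1|f_k|^2dt\le2(1.011)^2\left(1+\frac1{118.7}\right)<2.07 .
$$

For any other $\Delta_k$, write $\Delta_k=d+a$ to obtain $|f_k|\le2(|\sin td|+at)\le3.3<2.03\cdot\frac53$. Since ${\rm sinc}\,x>-0.218$ for all $x$, Minkowski's inequality gives

$$
\int_0^1|f_k|^2dt\le4\left(\sqrt{0.609}+\frac{0.65}{\sqrt3}\right)^2<5.35<2.07\cdot\frac{25}{9}.
$$

This proves Eq. (14). The sum in Eq. (13) is therefore at most $2.03\,\zeta$.

*Step 4: the integral in Eq. (12).* Let $\bar t=\min(t,1-t)$. For $k=1,2$ we have $|z_k|\le2|e_k\Delta_k|\bar t$, so Eq. (3) gives

$$
\|z\|^2\le Z(t)^2\equiv y^2\bar t^{\,2}+|z_3|^2+\sum_{k\ge4}|z_k|^2 .
$$

We next bound the component of $z$ along $e$. By the first relation in Eq. (3), we may replace $e^{2i\Delta_k\tau}$ by $e^{2i\Delta_k\tau}-1$ in $\sum_{k=1,2}|e_k|^2f_k$. Hence

$$
\Big|\sum_{k=1,2}e_k^*z_k\Big|\le2\int_0^{\bar t}2\sigma^2\tau\,d\tau\le\frac{y^2\bar t^{\,2}}2\le\frac y4\,(y\bar t).
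$$

The Cauchy–Schwarz inequality now gives $|\langle e|z\rangle|\le qZ$. The operator $G-a$ equals $-a$ on $e$ and preserves the orthogonal complement, so

$$
\|(G-a)z\|^2\le(\beta^2+a^2q^2)\,Z^2 .
$$

Finally, $|z_3|=2|U_{e3}|(\Delta/X)|\sin X\bar t|$. Together with Eq. (14), this gives $\int_0^1Z^2dt\le Z_0^2+2.07\,\epsilon^2$. Applying Cauchy–Schwarz in $t$, we bound the last term of Eq. (12) by the last term of Eq. (9). Equation (13) completes the proof. ∎

The bound holds at each energy and for all masses, so it survives any averaging over fast oscillations. It also covers any additional Hermitian potential that annihilates $e$, such as non-standard interactions in the $\mu$–$\tau$ sector. In that case $\beta$ is replaced by the norm of $G-a$ on the complement of $e$.

### B. Sharpness

The last term of Eq. (9) describes a real effect: a sterile state can fill in the bimagic minimum. To see this, take constant density, $y=\epsilon=0$, $a=v-w/2$, $b=w/2$ and $X=\pi$. Work to first order in $|U_{e3}|$. Then $J=0$ and $z(1)=0$, and Eq. (12) gives

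$$
\sqrt{1-P_{ee}}\le R\equiv\frac{8b\,\Delta\,|U_{e3}|}{\pi^2}. \tag{15}
$$

In this limit, $C=\pi R/(2\sqrt2)\simeq1.11R$.

One sterile neutrino attains Eq. (15). Put $\Delta_4=-\Delta+\pi/2$, $p=2b/\pi$ and

$$
h=p\,\nu_3+\sqrt{1-p^2}\,\nu_4 .
$$

At zeroth order in $U_{e3}$, choose the sterile flavour along $\nu_3+h$ and $\mu$ along $\nu_3-h$. In this plane $G=a-bM$, where $M$ is the reflection that exchanges $\nu_3$ and $h$. It follows that

$$
K\equiv D-G=-\pi+\frac\pi2\,|h\rangle\langle h| ,
$$

because the two sides are Hermitian, agree on $\nu_3$ and have the same trace.

To first order, the part of $\phi(1)$ orthogonal to $e$ is $K^{-1}(e^{2iK}-1)(-\Delta e_3\nu_3)$. The operator $K^{-1}(e^{2iK}-1)$ vanishes at the eigenvalue $-\pi$ and equals $4/\pi$ on $h$. This part is therefore parallel to $h$, with norm $(4/\pi)\,p\,\Delta|U_{e3}|=R$. Projecting on $\mu$ gives

$$
P_{\mu e}=\tfrac12(1-p)R^2\simeq0.43\,R^2\qquad(b=0.21).
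$$

Thus Eq. (12) is optimal for the total conversion in this limit. No bound on $P_{\mu e}$ under the same hypotheses can improve on $R^2$ by more than a factor of about 2.3. The model serves only to test the inequality and is not meant to fit data.

### C. A floor for the true hierarchy

We now bound the NH probability from below at constant density.

**Three flavours.** We follow the expansion around the $\Delta m^2_{ee}$ system of Ref. [15] and keep track of its error. Write $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$, and let

$$
\Delta_m=\sqrt{(\Delta\cos2\theta_{13}-v)^2+\Delta^2\sin^22\theta_{13}},\qquad T=\sin2\theta_{13}\;\Delta\;{\rm sinc}\,\Delta_m .
$$

For the true values in Table I and $\Delta\le2.8$, we show that

$$
\sqrt{P_{\mu e}}\ge F\equiv s_{23}T+c_{23}\,y\,\max\{-1,\ {\rm sinc}\,v\,\cos(\Delta+\delta_{\rm CP})-0.17\}-\frac{y^2}2 . \tag{16}
$$

Remove $\theta_{23}$ and $\delta_{\rm CP}$ by the usual rotation, and call the resulting basis $(e,n',u)$. In this basis $\nu_3=s_{13}e+c_{13}u$. Set $n=c_{13}e-s_{13}u$ and $\kappa=\Delta_{21}\cos2\theta_{12}$. Then $HL/2=K_0+W$, where

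$$
K_0=\Delta|\nu_3\rangle\langle\nu_3|+\kappa|n'\rangle\langle n'|+vP_e,\qquad W=\frac y2\big(|n\rangle\langle n'|+|n'\rangle\langle n|\big).
$$

In terms of $\mathcal S=e^{-2i(K_0+W)}$, the appearance amplitude is $A=c_{23}\mathcal S_{en'}+s_{23}e^{-i\delta_{\rm CP}}\mathcal S_{eu}$. The Dyson expansion to first order in $W$ has a remainder of norm at most $(2\|W\|)^2/2=y^2/2$. Within this error,

$$
iA=s_{23}T\,e^{-i(\Delta+v+\delta_{\rm CP})}+c_{23}\,y\,I,\qquad
I=\int_0^1\langle e|e^{-2iK_0t}|n\rangle\,e^{-2i\kappa(1-t)}\,dt .
$$

Clearly $|I|\le1$. Moreover $(K_0-v)n=vs_{13}u$, which gives $\|e^{-2iK_0t}n-e^{-2ivt}n\|\le2vs_{13}t$. Hence

$$
|I-e^{-iv}\,{\rm sinc}\,v|\le vs_{13}+(1-c_{13})+\kappa\le0.123+0.012+0.033<0.17 .
$$

Multiplying $iA$ by $e^{i(\Delta+v+\delta_{\rm CP})}$ and taking the real part gives Eq. (16).

Replacing the maximum in Eq. (16) by $-1$ gives a floor that is valid for every $\delta_{\rm CP}$. By Eq. (5), this floor also holds for antineutrinos in IH.

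**The 3+1 benchmark.** Suppose that nature has the sterile neutrino of Ref. [5], with $U=U_{34}U_{24}U_{14}U^{3\nu}$, $s_{14}^2=s_{24}^2=0.0076$, $\theta_{34}=0$ and $\Delta_4\ge60$. For any sterile phases,

$$
\sqrt{P_{\mu e}}\ge0.992\,F-0.034 . \tag{17}
$$

To prove this, let $\Pi$ project on $\nu_1,\nu_2,\nu_3$, and put $\vartheta^2=1-|U_{s4}|^2<0.0152$. We make three estimates.

1. The part $O$ of Eq. (1) that couples $\nu_4$ to the light states has norm at most $vs_{14}+w\vartheta<0.124$. The two diagonal blocks are separated by a spectral gap $\gamma>55$. In the interaction picture, $\|2\int_0^tO\,d\tau\|\le2\|O\|/\gamma$. One integration by parts shows that dropping $O$ changes the evolution operator by at most $(2\|O\|/\gamma)(1+2\|O\|)<0.0057$.

2. Let $e_0$ and $\mu_0$ be the flavour vectors defined by $U^{3\nu}$. The light block differs from the three-flavour Hamiltonian by $w\Pi P_s\Pi-vs_{14}^2|e_0\rangle\langle e_0|$, whose spectrum lies in $[-vs_{14}^2,\,w\vartheta^2]$. Up to an overall phase, this changes the evolution operator by at most $vs_{14}^2+w\vartheta^2<0.0127$.

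3. We have $\Pi e=c_{14}e_0$, and $\Pi\mu$ is $c_{24}\mu_0$ plus a multiple of $e_0$ of modulus $s_{14}s_{24}$. The latter term and the $\nu_4$ term together contribute at most $2c_{14}s_{14}s_{24}<0.0152$ to the amplitude.

The three errors sum to less than $0.034$, and $c_{14}c_{24}>0.992$. This gives Eq. (17).

### D. Values at the KM3NeT baseline

The ceiling increases with $|U_{e3}|$, $y$, $b$, $\epsilon$ and $\zeta$, so we evaluate it at their largest allowed values. For $\Delta\le3$,

$$
\begin{aligned}
C_{\rm I}&\le J+0.520\,Z_0,\\
C_{\rm II}&\le J+0.01624+0.531\sqrt{Z_0^2+0.01656},\\
C_{\rm III}&\le J+0.03045+0.549\sqrt{Z_0^2+0.0414}.
\end{aligned}
$$

Table II compares these ceilings with the floor of Eq. (16). Its last column uses the lower $3\sigma$ edge of $\sin^2\theta_{23}$ from Ref. [16].

| $\Delta$ | $E$ [GeV] | $J$ | $Z_0$ | $C_{\rm I}$ | $C_{\rm II}$ | $C_{\rm III}$ | $F$, $194^\circ$ | $F$, any $\delta_{\rm CP}$ | $F$, any $\delta_{\rm CP}$, $s_{23}^2=0.435$ |
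|---|---|---|---|---|---|---|---|---|---|
| 1.6 | 5.12 | 0.1878 | 0.1298 | 0.256 | 0.302 | 0.351 | 0.316 | 0.285 | 0.240 |
| 1.8 | 4.55 | 0.1645 | 0.1427 | 0.239 | 0.283 | 0.332 | 0.338 | 0.298 | 0.251 |
| 2.0 | 4.10 | 0.1344 | 0.1546 | 0.215 | 0.258 | 0.306 | 0.352 | 0.302 | 0.253 |
| 2.2 | 3.72 | 0.1022 | 0.1655 | 0.189 | 0.230 | 0.277 | 0.356 | 0.297 | 0.247 |
| 2.4 | 3.41 | 0.0782 | 0.1753 | 0.170 | 0.210 | 0.257 | 0.351 | 0.281 | 0.233 |
| 2.6 | 3.15 | 0.0805 | 0.1841 | 0.177 | 0.217 | 0.262 | 0.334 | 0.256 | 0.210 |
| 2.8 | 2.93 | 0.1101 | 0.1918 | 0.210 | 0.249 | 0.295 | 0.308 | 0.222 | 0.179 |

*Table II. Ceilings on $\sqrt{P_{\mu e}}$ in IH, rounded up, and floors in three-flavour NH, rounded down. A different test value of $|\Delta m^2_{ee}|$ only rescales the $\Delta$ at which the ceiling is read.*

At 3.41 GeV, no IH model of class I, II or III can give $P_{\mu e}$ above $0.029$, $0.045$ or $0.066$, respectively. NH gives more than $0.079$ for every $\delta_{\rm CP}$, and more than $0.123$ at $194^\circ$. For class II, the gap stays open for every $\delta_{\rm CP}$ even at $\sin^2\theta_{23}=0.435$.

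The gap also persists between the tabulated points. For $2.0\le\Delta\le2.6$ the following facts hold.

- The quantities $y$, $Z_0$, $\Delta_m$ and $\cos(\Delta+194^\circ)$ increase with $\Delta$.
- The ratio $\Delta/\Delta_m$ decreases.
- On any subinterval, $\Delta|{\rm sinc}\,X|$ is largest at an endpoint and $\sin\Delta_m$ is smallest at an endpoint.

Taking the least favourable endpoint for each factor gives Table III.

| Range of $\Delta$ | $C_{\rm II}\le$ | $F\ge$ (any $\delta_{\rm CP}$) | $F\ge$ ($194^\circ$) |
|---|---|---|---|
| 2.0–2.2 | 0.265 | 0.281 | 0.335 |
| 2.2–2.4 | 0.238 | 0.279 | 0.342 |
| 2.4–2.6 | 0.220 | 0.256 | 0.329 |

*Table III. Bounds valid throughout each interval. Together the intervals cover 3.15–4.10 GeV.*

## V. Constraining sterile oscillation parameters

Equation (9) can also be read as a lower limit on the sterile mixing that IH would need in order to imitate NH. Suppose that the probability measured at 3.41 GeV is that of the true point in Table I, so that $\sqrt{P_{\mu e}}\ge0.351$.

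**With a near detector.** If short-baseline appearance data give $\zeta\le0.015$, then $\epsilon^2=0.06$ yields

$$
C\le0.0782+0.0305+0.2368<0.351 .
$$

IH therefore requires $\epsilon^2>0.06$. For one eV-scale state, this exceeds the solar and reactor limit $\sin^2\theta_{14}<0.04$ at 90% C.L. [17].

**Without a near detector.** Unitarity and Cauchy–Schwarz give $\zeta\le\epsilon$. For $\epsilon^2=0.006$ we then find

$$
C\le0.0782+0.1573+0.1097<0.351 .
$$

A limit $\epsilon^2\le0.006$ thus excludes IH with no information at all on the sterile mixing of $\nu_\mu$ or $\nu_\tau$.

This makes precise the role of the near detector seen in Ref. [5]. For this hierarchy test, it needs only to limit $\zeta$ and $\epsilon$, in addition to fixing the beam normalization. It need not measure $\theta_{34}$, a sterile phase or the number of states.

Published limits are mostly derived for 3+1 and depend on the mass. For $N>1$, the limits on the sums in Eq. (4) must be supplied as external inputs.

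## VI. Hierarchy sensitivity

Consider an electron-like sample with true signal $N_s$ and background $N_b$, and let $N_{\rm tot}=N_s+N_b$. The signal is $P_{\mu e}$ integrated against a non-negative response function. Every IH model in a given class therefore has a signal of at most $rN_s$, where $r$ is the ratio of the response-weighted integrals of $C^2$ and of the true probability.

Suppose that the test background is at most $N_b'$, and let $\sigma_s$ and $\sigma_b$ be the fractional errors on signal and background. If $\mathcal D=N_{\rm tot}-rN_s-N_b'$ is positive, then

$$
\min_{\text{IH models}}\chi^2\ \ge\ \frac{\mathcal D^2}{N_{\rm tot}+\sigma_s^2r^2N_s^2+\sigma_b^2N_b'^2}. \tag{18}
$$

To see this, note that discarding other samples can only lower Eq. (8). By the log-sum inequality, the same is true of merging bins. For a test count $\lambda$, the merged term is at least $(N_{\rm tot}-\lambda)_+^2/N_{\rm tot}$, where $x_+=\max(x,0)$. With pulls $\eta_s$ and $\eta_b$,

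$$
\mathcal D\le(N_{\rm tot}-\lambda)_++\sigma_srN_s|\eta_s|+\sigma_bN_b'|\eta_b| .
$$

Cauchy–Schwarz then gives Eq. (18).

For true energies between 3.15 and 4.10 GeV, Table III shows that class II has $r<1$ for every $\delta_{\rm CP}$, and $r\le0.63$ at $194^\circ$. If nature contains the benchmark sterile neutrino, Eq. (17) shows that $r<1$ still holds over this range at $194^\circ$. At 3.41 GeV it then holds for every $\delta_{\rm CP}$.

To indicate the scale, P2SO expects about 3400 $\nu_e$ events per year in NH [3]. Assume, for illustration only, a sample with $N_s=1000$, $N_b=N_b'=200$ and $r=0.63$.

- With the normalization errors of Ref. [5], $\sigma_s=0.05$ and $\sigma_b=0.12$, Eq. (18) gives $\sqrt{\chi^2}\ge7.0$.
- If 11% shape errors are added in quadrature, so that $\sigma_s\simeq0.12$ and $\sigma_b\simeq0.16$, it gives $\sqrt{\chi^2}\ge4.1$.

These figures are not a detector forecast. A forecast must fold Eq. (9) with the energy resolution, which can raise $r$. It must also bound the backgrounds under the test hypothesis, and include in $\sigma_s$ any effect of $\nu_\mu$ disappearance on the near-detector normalization. The ceiling is the same for all three KM3NeT options, which differ only in exposure and detector response.

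For DUNE, $L=1300$ km, $\rho=2.848$ and $Y_e=0.5$ give $v=0.358$ and $w=0.179$. We take $a=0.27$ and $b=0.091$, and obtain Table IV.

| $\Delta$ | 1.6 | 2.0 | 2.4 | 2.8 |
|---|---|---|---|---|
| $C_{\rm II}$ | 0.318 | 0.281 | 0.211 | 0.153 |
| $F$, any $\delta_{\rm CP}$ | 0.239 | 0.230 | 0.184 | 0.106 |

*Table IV. Ceiling and floor at the DUNE baseline.*

At each of these points the ceiling lies above the floor, so the test gives no $\delta_{\rm CP}$-independent separation. DUNE can still determine the hierarchy from a full spectral fit within a given model. The longer baseline has the advantage that a single rate suffices for a whole class of models.

## VII. Summary and conclusions

We have proved a ceiling, Eq. (9), on $\nu_e$ appearance in the inverted hierarchy and on $\bar\nu_e$ appearance in the normal hierarchy. It holds for any number of sterile neutrinos of any mass, with no expansion in their mixing and for any density profile. The sterile sector enters only through $\epsilon$ and $\zeta$.

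At 2595 km, and for a class of models containing the benchmark of Ref. [5], the ceiling lies below the three-flavour prediction for the other hierarchy. This holds throughout 3.15–4.10 GeV for every $\delta_{\rm CP}$, with the other true parameters as in Table I. A measurement in both beam polarities therefore has two possible outcomes.

1. One polarity exceeds the ceiling. One hierarchy is then excluded for every sterile sector in the class.
2. Neither polarity exceeds it. The three-flavour prediction then fails for both hierarchies.

The result does not raise the simulated 3+1 significances of Ref. [5], and it does not address the octant or CP violation. Its gain is in the range of hypotheses excluded: the hierarchy measurement at KM3NeT no longer depends on assuming one sterile neutrino of a chosen mass.
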